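\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BP}{\mathbb P}
\newcommand{\CB}{\mathcal B}
\newcommand{\CO}{\mathcal O}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\fkm}{\mathfrak m}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The Hasse--Witt defect of hypersurface sections of singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
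\keywords{Hasse--Witt matrix; hypersurface sections; Cartier modules; $F$-singularities}
\subjclass[2020]{14G17, 14J70, 13A35}

\begin{abstract}
This paper concerns a problem of Koblitz on projective varieties in characteristic $p$: how far from invertible is the Hasse--Witt matrix of a general hypersurface section of large degree $d$? On a variety of dimension $n$ the matrix has size of order $d^n$, and Koblitz's method bounds the dimension of its nilpotent part by $O(d^{n-1})$.

We prove, for odd $p$, that this dimension is $O(d^s)$ on every Cohen--Macaulay variety whose singular locus has dimension $s\ge 1$. The leading coefficient in our bound is a local invariant of the transversal singularities. Both the exponent and the coefficient are attained by cones. No assumption is made on the cohomology of the variety.

For isolated singularities we obtain the bound $O((\log d)^{n-1})$.
\end{abstract}

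\maketitle

\section{Introduction}

\subsection{Motivation}
Let $k$ be an algebraically closed field of characteristic $p$. The Hasse--Witt operator of a projective $k$-scheme $Y$ of dimension $r$ is the Frobenius endomorphism of $H^r(Y,\CO_Y)$. We call the dimension of its nilpotent part the \emph{defect} of $Y$. For a smooth curve this is the genus minus the $p$-rank. Over a finite field, the action of Frobenius on the cohomology of $\CO_Y$ determines the number of points modulo $p$ \cite{Fu}, and the nilpotent part contributes nothing to this count.

A general hypersurface or complete intersection in projective space has defect zero. This is due to Koblitz \cite{Ko} and, for hypersurfaces, also to Miller \cite{Mi}. Illusie \cite{Il} strengthened it to ordinarity, and Adolphson and Sperber \cite{AS} gave a proof by hypergeometric series.

Koblitz also studied the hypersurface sections of an arbitrary Cohen--Macaulay projective variety $X$ of dimension $n$. Put
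\[
\delta(X,d)=\text{the least defect of a hypersurface section of $X$ of degree $d$}.
\]
The Hasse--Witt matrix of such a section has size of order $d^n$. Koblitz proved that it is asymptotically invertible \cite[Ch.~I]{Ko}. His method, specialization to a union of $d$ hyperplanes, gives
\begin{equation}\label{eq:koblitz}
\delta(X,d)=O(d^{n-1}).
\end{equation}
One might hope that for large $d$ no defect remains beyond what is inherited from the cohomology of $X$. Koblitz showed that this fails for singular $X$, and proposed a revised invertibility conjecture which takes the singularities into account \cite[Ch.~II]{Ko}. We consider the problem in the following form; the wording is ours.

\begin{quotation}
If the singular locus of $X$ has dimension $s$, is $\delta(X,d)=O(d^s)$?
\end{quotation}

We know of no general improvement of \eqref{eq:koblitz} in the literature. Unions of hyperplanes cannot give one. If a general curve section of $X$ is not ordinary, then each of the $\binom d{n-1}$ curves in such a union contributes to the defect, although these curves may be far from the singular locus.

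\subsection{The growth of the defect}
From now on $p$ is odd. Varieties are integral. Let $W$ be a Cohen--Macaulay projective variety of dimension $m$ with finitely many singular points. We put
\[
\ell(W)=\sum_{x\in W(k)}\dim_k\{\eta\in H^m_x(\CO_W);\ F^r\eta=0\text{ for some }r\}.
\]
This is a finite number which depends only on the singularities of $W$. It vanishes if and only if they are $F$-injective. Our main result is

\begin{theoremA}[Theorem~\ref{thm:main}]\label{thmA}
Let $X$ be a Cohen--Macaulay projective variety of dimension $n$, with singular locus of dimension at most $s$, where $0\le s<n$. Let $W$ be a general linear section of $X$ of codimension $s$. Then
\[
\delta(X,d)\le \ell(W)\,\frac{d^s}{s!}+O\bigl(d^{s-1}+(\log d)^{n-1}\bigr).
\]
In particular, $\delta(X,d)=O(d^s)$ if $s\ge1$.
\end{theoremA}

For example, a variety which is singular along a curve has defect $O(d)$, whatever its dimension. We point out that the leading coefficient is local. The Hasse--Witt operators of $X$ and of its linear sections affect only the error term.

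\subsection{Double covers}
The proof replaces unions of hyperplanes by iterated double covers. A hypersurface $h^2=t^2b$ tends, as $t\to 0$, to a double cover of the hypersurface $h=0$. What we need to control is the anti-invariant part of the cohomology of this cover.

\begin{theoremA}[Theorem~\ref{thm:twist}]\label{thmB}
Let $W$ be a Cohen--Macaulay projective variety of dimension $m$ with finitely many singular points. Let $\widetilde W$ be the double cover $y^2=b$ of $W$, where $b$ is a general form of large even degree. Then the nilpotent part of Frobenius on the anti-invariant part of $H^m(\widetilde W,\CO_{\widetilde W})$ has dimension exactly $\ell(W)$.
\end{theoremA}

Results of this kind for tame covers of curves are in the work of Bouw \cite{Bo}. Here the base is fixed, has any dimension, and may be singular or far from ordinary.

\subsection{Optimality}
Neither the exponent nor the coefficient in Theorem~\ref{thmA} can be lowered in general. If $X$ is a cone with vertex $\BP^s$, $s\ge1$, over a smooth hypersurface of positive dimension, then $\delta(X,d)/d^s$ tends to $\ell(W)/s!$, and this limit is positive once the degree of the hypersurface is large (Corollary~\ref{cor:cone}). For Gorenstein varieties we can say exactly when the order $d^s$ is reached.

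\begin{theoremA}[Theorem~\ref{thm:gor}]\label{thmC}
Let $X$ be a normal Gorenstein projective variety with singular locus of dimension $s\ge1$. Then $\delta(X,d)$ has order $d^s$ if the locus where $X$ is not $F$-pure has dimension $s$, and $\delta(X,d)=o(d^s)$ otherwise.
\end{theoremA}

\begin{remark}
Two cases of the problem are not settled here. For $s=0$ we prove the bound $O((\log d)^{n-1})$ and not $O(1)$. For $p=2$ we prove nothing, since we use tame double covers.
\end{remark}

\subsection{Leitfaden}
\[
\xymatrix@C=1.5cm{
\text{Prop.~\ref{prop:key}}\ar[r]^-{\S\ref{sec:first}} &
\text{Thm.~\ref{thmB}}\ar[r]^-{\S\ref{sec:second}} &
\text{Thm.~\ref{thmA}}\ar[r]^-{\S\ref{sec:lower}} &
\text{Thm.~\ref{thmC}}
}
\]
We work with the Cartier operator, which is dual to Frobenius. Most of the work lies in Proposition~\ref{prop:key}. It says that a functional on the cokernel of the Cartier operator can be detected by forms with double poles, even if these forms are required to vanish along a given divisor. To prove it, we extend the functional to logarithmic forms, move the polar divisor until the extension blows up, and pass to the leading term. This is a functional of the same kind in one dimension less.

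Several ingredients are classical. These are the degeneration to a double cover, the description of the tangent space to a locus of matrices of given rank, and Koblitz's specialization to unions of hyperplanes, which we apply to the twisted operator. The canonical extension in \S\ref{ss:ext} is an elementary analogue modulo $p$ of Katz's Hodge--Newton decomposition \cite{Ka}.

\section{Notation and preliminaries}

We fix a projective space $\BP$ over $k$ and put $R_d=H^0(\BP,\CO(d))$. The word \emph{general} refers to the points of a dense open subset.

\subsection{Cartier spaces}
A \emph{Cartier space} is a finite-dimensional $k$-vector space $V$ with an additive endomorphism $\kappa$ such that $\kappa(c^pv)=c\kappa(v)$ for $c\in k$. It is the direct sum of a part on which $\kappa$ is bijective and a part on which $\kappa$ is nilpotent. We write $\nu(V)$ for the dimension of the latter. The function $\nu$ is additive in short exact sequences.

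By a \emph{family} of Cartier spaces we mean a vector bundle on a variety, with operators on the fibres whose matrix entries in local frames are $p$-th roots of regular functions. In a family the rank of every power of $\kappa$ is lower semicontinuous. Hence $\nu$ and the corank of $\kappa$ are upper semicontinuous.

\subsection{Cartier modules}
A \emph{Cartier module} \cite{BB} is a coherent sheaf $M$ on $\BP$ with an $\CO$-linear map $\kappa\colon F_*M\to M$, where $F$ is the absolute Frobenius. We get maps $\kappa\colon M(pd)\to M(d)$ which satisfy $\kappa(f^pw)=f\kappa(w)$ for all forms $f$. We put $\nu(M)=\nu(H^0(M))$, and call $M$ \emph{ordinary} if $\nu(M)=0$.

For $f\in R_d$ and $b\in R_{2e}$ we define Cartier modules
\[
M[f]=\bigl(M(d),\ \kappa\circ f^{p-1}\bigr),\qquad
M[\sqrt b]=\bigl(M(e),\ \kappa\circ b^{(p-1)/2}\bigr).
\]
Thus $M[\sqrt{bf^2}]=M[\sqrt b][f]$. Multiplication by $f$ is a morphism of Cartier modules $M\to M[f]$. We denote its cokernel by $M_f$, and define $M_{f_1,\dots,f_j}$ by iteration. All these operations commute with each other. We call $(f_1,\dots,f_j)$ \emph{regular} if each $f_i$ is a non-zero-divisor on $M_{f_1,\dots,f_{i-1}}$. General sequences are regular.

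We call $M$ \emph{positive} if $H^i(M(d))=0$ for all $i>0$ and $d\ge0$. Suppose that $M$ is positive and $f$ is a non-zero-divisor. Then $M[f]$ and $M_f$ are positive, and
\begin{equation}\label{eq:ses}
0\to H^0(M)\xrightarrow{\ f\ }H^0(M[f])\to H^0(M_f)\to0
\end{equation}
is an exact sequence of Cartier spaces.

\subsection{The dualizing sheaf}\label{ss:omega}
Let $X\subseteq\BP$ be Cohen--Macaulay of pure dimension $n$. The trace of Frobenius makes $\omega_X$ a Cartier module. We use the following standard facts.

\begin{enumerate}
\item[(a)] The operator $\kappa$ on $H^0(\omega_X)$ is dual to Frobenius on $H^n(\CO_X)$, so the defect of $X$ is $\nu(\omega_X)$. If a non-zero-divisor $f$ cuts out $Y\subset X$, then $(\omega_X)_f\cong\omega_Y$. Likewise, $H^0(\omega_X[\sqrt b])$ is dual to the anti-invariant part of $H^n(\CO)$ of the double cover $y^2=b$.
\item[(b)] On the smooth locus, $\kappa$ is the Cartier operator. At a smooth closed point with local parameters $z_1,\dots,z_n$, the map $\kappa\circ u$ is surjective if and only if $u\notin(z_1^p,\dots,z_n^p)$; compare \cite{Fe}.
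\item[(c)] The subsheaves $\kappa^r(\omega_X)$ stabilize for large $r$ \cite{BB}. We write $\omega_X^\circ$ for the limit and put $\CQ_X=\omega_X/\omega^\circ_X$. Then $\kappa$ is surjective on $\omega^\circ_X$ and nilpotent on $\CQ_X$. It is also nilpotent on every $\CQ_X[f]$ and $\CQ_X[\sqrt b]$. By local duality, $\Supp\CQ_X$ is the locus where $X$ is not $F$-injective. If the singular locus is finite, then $\CQ_X$ has length $\ell(X)$.
\end{enumerate}

\subsection{Complete intersections}

\begin{lemma}\label{lem:usc}
Let $M$ be positive, and let $a,j\ge1$. There are a $GL_j$-stable open subset $T\subseteq R_a^j$ containing all regular sequences, and a $GL_j$-invariant upper semicontinuous function on $T$ whose value at a regular sequence $(h_1,\dots,h_j)$ is $\nu(M_{h_1,\dots,h_j})$.
\end{lemma}

\begin{proof}
For every $\mathbf h\in R_a^j$, the operator $\kappa\circ(h_1\cdots h_j)^{p-1}$ acts on
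\[
V_{\mathbf h}=H^0(M(ja))\Big/\sum_i h_iH^0(M((j-1)a)).
\]
If $\mathbf h$ is regular, repeated use of \eqref{eq:ses} shows that $V_{\mathbf h}=H^0(M_{h_1,\dots,h_j})$, and that the dimension of this space is independent of $\mathbf h$. Regular sequences are dense, so this is the least value of $\dim V_{\mathbf h}$. Let $T$ be the open set where it is attained. Over $T$ the spaces $V_{\mathbf h}$ form a family.

It remains to check that $\nu(V_{\mathbf h})$ is invariant. The space $V_{\mathbf h}$ depends only on the span of the $h_i$. Permuting or rescaling the $h_i$ changes the operator by a non-zero scalar. Replacing $h_1$ by $h_1+h_2$ does not change it, because $(h_1+h_2)^{p-1}h_2^{p-1}\equiv(h_1h_2)^{p-1}$ modulo $h_2^p$.
\end{proof}

\begin{definition}
A positive Cartier module $M$ satisfies $(\mathrm O_a)$ if $M_{h_1,\dots,h_j}$ is ordinary for every $j\ge1$ and general $h_1,\dots,h_j\in R_a$.
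\end{definition}

Note that $M$ itself need not be ordinary.

\begin{lemma}\label{lem:O}
Let $M$ be positive.
\begin{enumerate}
\item For general forms $f_1,\dots,f_r$ of given degrees,
\[
\nu(M[f_1\cdots f_r])=\sum_{J\subseteq\{1,\dots,r\}}\nu\bigl(M_{(f_i)_{i\in J}}\bigr).
\]
\item Condition $(\mathrm O_a)$ implies $(\mathrm O_{a'})$ for every positive multiple $a'$ of $a$.
\item Suppose that $M$ satisfies $(\mathrm O_a)$. Then so does $M_h$, for every non-zero-divisor $h$ outside a closed subset of $R_a$ of codimension at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:ses} we have $\nu(M[fg])=\nu(M[f])+\nu(M_g[f])$. Use induction on $r$.

(2) If each of $f_1,\dots,f_j\in R_{a'}$ is a product of general forms of degree $a$, then (1) gives $\nu(M[f_1\cdots f_j])=\nu(M)$. By semicontinuity, $\nu(M[f_1\cdots f_j])\le\nu(M)$ for general $f_i\in R_{a'}$. Applying (1) again, we get $\nu(M_{f_1,\dots,f_j})=0$.

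(3) It suffices to treat each $j$ with $1\le j\le\dim\BP$. Consider the dense open set of $(j+1)$-tuples at which the function of Lemma~\ref{lem:usc} is defined and vanishes. Let $U\subseteq R_a$ be its projection to the first factor. By $GL_{j+1}$-invariance, $U$ is an open cone which contains all non-zero vectors of some plane. Hence its complement has codimension at least $2$. If $h\in U$ is a non-zero-divisor, then $M_{h,h_1,\dots,h_j}$ is ordinary for general $h_1,\dots,h_j$.
\end{proof}

\section{Main results}

\subsection{Quadratic twists}
By \S\ref{ss:omega}(a), the following statement contains Theorem~\ref{thmB}.

\begin{theorem}\label{thm:twist}
Let $W\subseteq\BP$ be a Cohen--Macaulay variety with finitely many singular points. For all large $e$ and general $b\in R_{2e}$, the module $\omega_W^\circ[\sqrt b]$ is ordinary, and $\nu(\omega_W[\sqrt b])=\ell(W)$.
\end{theorem}

\subsection{Precise version of the main theorem}
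For a Cohen--Macaulay variety $X\subseteq\BP$, let $\nu_X(d)$ be the least value of $\nu(\omega_X[f])$ for $f\in R_d$. It is attained for general $f$. For a hypersurface section $Y=\{f=0\}$ we have an exact sequence
\[
0\to H^0(\omega_X)\to H^0(\omega_X[f])\to H^0(\omega_Y)\to H^1(\omega_X).
\]
Therefore
\begin{equation}\label{eq:delta}
\delta(X,d)=\nu_X(d)+O(1).
\end{equation}

\begin{theorem}\label{thm:main}
Let $X\subseteq\BP$ be a Cohen--Macaulay variety of dimension $n$, and let $0\le s<n$. Suppose that $s$ linear forms cut out a variety $W\subseteq X$ of dimension $n-s$ with finitely many singular points. Then
\[
\nu_X(d)\le\ell(W)\,\frac{d^s}{s!}+O\bigl(d^{s-1}+(\log d)^{n-1}\bigr).
\]
\end{theorem}

If the singular locus of $X$ has dimension at most $s$, then general linear forms satisfy the hypothesis, by Bertini's theorems. So Theorem~\ref{thmA} follows.

\section{Forms with double poles}\label{sec:poles}

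\subsection{The canonical extension}\label{ss:ext}
Let $M$ be positive. A \emph{cokernel functional} of $M$ is a linear map $\beta\colon H^0(M)\to k$ with $\beta\circ\kappa=0$. We call $f\in R_d$ \emph{admissible} for $M$ if it is a non-zero-divisor and $M_f$ is ordinary. By Lemma~\ref{lem:O}(2), if $M$ satisfies $(\mathrm O_a)$ and $a$ divides $d$, then a general $f\in R_d$ is admissible.

Let $f$ be admissible. By the snake lemma applied to \eqref{eq:ses}, the operators on $H^0(M)$ and on $H^0(M[f])$ have the same kernel and the same cokernel. So for every cokernel functional $\beta$ there is a unique linear map $\beta_f\colon H^0(M(d))\to k$ such that
\begin{equation}\label{eq:ext}
\beta_f(fv)=\beta(v)\quad(v\in H^0(M)),\qquad
\beta_f\bigl(\kappa(f^{p-1}w)\bigr)=0\quad(w\in H^0(M(d))).
\end{equation}

\begin{definition}
Let $N\subseteq M$ be a coherent subsheaf, not necessarily stable under $\kappa$. We say that $f\in R_d$ \emph{detects $\beta$ on $N$} if $f$ is admissible and
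\[
\beta_f\bigl(\kappa(f^{p-2}w)\bigr)\ne0\quad\text{for some }w\in H^0(N(2d)).
\]
\end{definition}

One should think of $w$ as the form $w/f^2$, since $\kappa(w/f^2)=\kappa(f^{p-2}w)/f$.

\begin{lemma}\label{lem:open}
Let $h_t\in R_a$ and $f_t\in R_d$ depend regularly on a point $t$ of a variety; we allow $a=0$ and $h_t=1$. Let $\lambda_t$ be cokernel functionals of $M[h_t]$ whose coordinates are $p$-th roots of regular functions. Then the set where $f_t$ is admissible for $M[h_t]$ is open. On this set, the coordinates of $(\lambda_t)_{f_t}$ are $p$-th roots of regular functions. The set where $f_t$ detects $\lambda_t$ on $N(a)$ is also open.
\end{lemma}

\begin{proof}
The first assertion follows from semicontinuity. Let $v$ and $w$ in \eqref{eq:ext} run through bases, and raise the equations to the $p$-th power. We obtain a linear system for the $p$-th powers of the coordinates of $(\lambda_t)_{f_t}$, whose coefficients are regular functions of $t$. It has a unique solution when $f_t$ is admissible. Cramer's rule gives the second assertion, and the third follows from the second.
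\end{proof}

\subsection{A Bertini lemma in codimension one}

\begin{definition}
A Cartier module $M$ is \emph{mild of dimension $m\ge1$} if $\kappa\colon F_*M\to M$ is surjective and if there are
\begin{itemize}
\item a finite set $\Sigma\subset\BP$,
\item a smooth closed subscheme $Z\subseteq\BP\setminus\Sigma$ of pure dimension $m$, and
\item a form $b$ of even degree whose zero scheme $B$ in $Z$ is a smooth divisor,
\end{itemize}
such that $M\cong\omega_Z[\sqrt b]$ on $\BP\setminus\Sigma$.
\end{definition}

\begin{lemma}\label{lem:bertini}
Let $M$ be mild of dimension $m\ge2$, and let $a\ge2$. There is a closed subset $E\subset R_a$ of codimension at least $2$ with the following property. If $h\notin E$ has no zero on $\Sigma$, then $h$ is a non-zero-divisor on $M$, and $M_h$ is mild of dimension $m-1$.
\end{lemma}

\begin{proof}
For $x\in Z(k)$, let $\fkm_x$ be the maximal ideal of $\CO_{Z,x}$. After trivializing $\CO(a)$ near $x$, the map $R_a\to\CO_{Z,x}/\fkm_x^3$ is surjective. Let $H$ be the hypersurface $h=0$.

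The pairs $(x,h)$ such that $H$ is tangent to $Z$ at $x$ form a scheme of dimension $\dim R_a-1$. The same holds for $B$. Hence, outside codimension $2$, there are only finitely many points of tangency with $Z$ or $B$. Then $h$ is a non-zero-divisor. Away from the points of tangency, $Z\cap H$ is smooth, $B\cap H$ is a smooth divisor in it, and $M_h\cong\omega_{Z\cap H}[\sqrt b]$.

It remains to arrange that $\kappa$ is surjective on $M_h$. We discard those $h$ for which one of the following holds.
\begin{enumerate}
\item[(i)] For some $x\in Z$ we have $h\in\fkm_x^2$, with quadratic part of rank at most $1$. For fixed $x$ this has codimension $m+1+\binom m2\ge m+2$.
\item[(ii)] For some $x\in B$ we have $h\in\fkm_x^2$. For fixed $x$ this has codimension $m+1$.
\item[(iii)] For some $x\in B$ we have $h\in(b)+\fkm_x^3$. For fixed $x$ this has codimension $\binom{m+1}2\ge m+1$.
\end{enumerate}
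Since $\dim Z=m$ and $\dim B=m-1$, we have discarded a set of codimension at least $2$.

Now let $x\in Z\cap H$. By \S\ref{ss:omega}(b) we must show that $b^{(p-1)/2}h^{p-1}\notin(z_1^p,\dots,z_m^p)$. Suppose first that $h\notin\fkm_x^2$, and take $z_1=h$. Since (iii) is excluded, $b$ vanishes to order at most $2$ on $Z\cap H$. So $b^{(p-1)/2}$ has order at most $p-1$ modulo $z_1$, which suffices. Suppose next that $h\in\fkm_x^2$. Since (i) and (ii) are excluded, $b$ is a unit and the quadratic part of $h$ is $z_1z_2+q(z_3,\dots,z_m)$ for suitable parameters. Then the monomial $(z_1z_2)^{p-1}$ occurs in $h^{p-1}$.
\end{proof}

\subsection{Detection of cokernel functionals}
The main result of this section is

\begin{proposition}\label{prop:key}
Let $M$ be positive and mild of dimension $m$, and suppose that it satisfies $(\mathrm O_a)$. Let $N\subseteq M$ be a coherent subsheaf with $\dim\Supp(M/N)<m$, and let $\beta\ne0$ be a cokernel functional of $M$. Then there are arbitrarily large multiples $d$ of $a$ such that a general $f\in R_d$ detects $\beta$ on $N$.
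\end{proposition}

By Lemma~\ref{lem:open} it is enough to find one such $f$ in each of infinitely many degrees divisible by $a$. We use induction on $m$. We write $\CB$ for the kernel of the surjection $\kappa\colon F_*M\to M$.

\subsection{Proof of Proposition~\ref{prop:key} for curves}
Let $m=1$. Since $H^1(M)=0$, the connecting map identifies $H^0(M)/\kappa H^0(M)$ with $H^1(\CB)$. Let $C$ be the scheme-theoretic support of $M$. By Serre duality, $\beta$ corresponds to a non-zero homomorphism $\theta\colon\CB\to\omega_C$. The sheaf $\omega_C$ has no non-zero subsheaf $\mathcal T$ of finite length, because $\Hom(\mathcal T,\omega_C)$ is dual to $H^1(\mathcal T)=0$. So $\theta$ is non-zero on some component of $Z$.

Pass to a connected \'etale open of this component, disjoint from $B$, on which we have an \'etale coordinate $z$ and a square root of $b$. There, division by $\sqrt b$ identifies $M$ with the sheaf of differentials and its Cartier operator. The $\CO$-module $\CB$ has the basis $z^i\,dz$, $0\le i\le p-2$. Write $\theta(z^i\,dz)=\theta_i\,dz$. For a point $x$ put $z_x=z-z(x)$. Recall that $\CO$ acts on $\CB$ through Frobenius. So the $p$-th power of the value of $\theta(z_x^{p-2}dz)/dz$ at $x$ is the value at $x$ of the function
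\[
\sum_{i=0}^{p-2}\binom{p-2}{i}(-z)^{p-2-i}\,\theta_i^p .
\]
This function is non-zero, because the binomial coefficients are units and $1,z,\dots,z^{p-2}$ are linearly independent over the field of $p$-th powers. We conclude:
\begin{equation}\label{eq:theta}
\theta(z_x^{p-2}dz)\text{ does not vanish at }x,\text{ for all but finitely many }x.
\end{equation}

Let $d$ be so large that $H^1(N(d))=0$, and let $f\in R_d$ be general. The zeros of $f$ on $C$ are simple and avoid $\Sigma$, $B$ and $\Supp(M/N)$. In particular $f$ is admissible. One of the zeros, say $x$, satisfies \eqref{eq:theta}.

Choose $w\in H^0(N(2d))$ which is non-zero at $x$ and vanishes at the other zeros of $f$. By \eqref{eq:ses} there is $w'\in H^0(M(d))$ such that $w'/f$ has the same residues as $w/f^2$. After scaling, the rational section $\eta=w/f^2-w'/f$ of $M$ is regular except at $x$, where it has the principal part $dz/z_x^2$. Since $\kappa(dz/z_x^2)=0$, we have $\kappa(\eta)\in H^0(M)$. By \eqref{eq:ext},
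\[
\beta_f\bigl(\kappa(f^{p-2}w)\bigr)=\beta_f\bigl(f\kappa(\eta)\bigr)=\beta(\kappa(\eta)).
\]
The section $\kappa(\eta)$ has the preimage $\eta$ away from $x$ and the preimage $\eta-dz/z_x^2$ at $x$. So its class in $H^1(\CB)$ is, up to sign, that of the principal part $dz/z_x^2$. For the module structure of $\CB$, this is $z_x^{-1}$ times the section $z_x^{p-2}dz$. Therefore
\[
\beta(\kappa(\eta))=\pm\operatorname{res}_x\bigl(z_x^{-1}\,\theta(z_x^{p-2}dz)\bigr),
\]
which is non-zero by \eqref{eq:theta}. Thus $f$ detects $\beta$ on $N$.

\subsection{Proof of Proposition~\ref{prop:key} in general}
Let $m\ge2$. By Lemma~\ref{lem:O}(2) we may replace $a$ by a multiple. So we may assume that $a=pa_1$ and $H^1(\CB(a_1))=0$. Then $\kappa\colon H^0(M(a))\to H^0(M(a_1))$ is surjective.

\subsubsection*{The extension has a pole}
The admissible $h$ form a dense open subset of $R_a$. By Lemma~\ref{lem:open}, the $p$-th powers $\Phi_1,\dots,\Phi_r$ of the coordinates of $\beta_h$ are rational functions of $h$. Let $P\subset R_a$ be the union of their polar divisors. The $p$-th powers of the equations \eqref{eq:ext} are identities of rational functions. So the system \eqref{eq:ext} has a solution at every $h\notin P$, admissible or not.

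Choose $u\in R_{a_1}$ without zeros on $\Sigma$. We claim that $h=u^p$ lies in $P$. Take $v\in H^0(M)$ with $\beta(v)\ne0$, and take $w\in H^0(M(a))$ with $\kappa(w)=uv$. Then
\[
\kappa(h^{p-1}w)=u^{p-1}\kappa(w)=hv .
\]
Hence the two conditions in \eqref{eq:ext} contradict each other, and the claim follows.

Let $P_0$ be an irreducible component of $P$ through $u^p$, and let $h_0$ be a general point of $P_0$. Then $h_0$ has no zero on $\Sigma$, since $u^p$ has none. As $P_0$ is a hypersurface, we may also take $h_0$ outside any given closed subset of codimension at least $2$. By Lemmas~\ref{lem:bertini} and~\ref{lem:O}(3), $h_0$ is a non-zero-divisor, and $M_{h_0}$ is positive, mild of dimension $m-1$, and satisfies $(\mathrm O_a)$.

Vanishing on a given subvariety of positive dimension imposes at least two linear conditions on $R_a$. So we may further assume that $h_0$ vanishes on no component of $\Supp(M/N)$ of dimension $m-1$. Let $N_0$ be the image of $N(a)$ in $M_{h_0}$. Then $\dim\Supp(M_{h_0}/N_0)<m-1$.

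\subsubsection*{The leading term}
Let $\Phi_i$ have a pole of the largest order along $P_0$. Near $h_0$ the functions $\Phi_j/\Phi_i$ and $1/\Phi_i$ are regular, and $1/\Phi_i$ vanishes at $h_0$. For $h$ near $h_0$, let $\lambda_h$ be the functional on $H^0(M(a))$ with coordinates $(\Phi_j/\Phi_i)(h)^{1/p}$. By continuity, it is a non-zero cokernel functional of $M[h]$, and
\[
\lambda_h(hv)=(1/\Phi_i)(h)^{1/p}\,\beta(v)\qquad(v\in H^0(M)).
\]
For general $h$ it is a non-zero multiple of $\beta_h$. For $h=h_0$ it kills $h_0H^0(M)$. By \eqref{eq:ses}, $\lambda_{h_0}$ therefore comes from a non-zero cokernel functional $\tau$ of $M_{h_0}$.

\subsubsection*{The induction}
By the induction hypothesis, there are arbitrarily large multiples $d$ of $a$ such that a general $g\in R_d$ detects $\tau$ on $N_0$. Take $d$ so large that $H^0(N(a+2d))\to H^0(N_0(2d))$ is surjective.

A general $g$ is admissible for $M$ and for $M_{h_0}$. It is then admissible for $M[h_0]$, because
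\[
\nu(M[h_0g])=\nu(M[g])+\nu(M_{h_0}[g])=\nu(M)+\nu(M_{h_0})=\nu(M[h_0]).
\]
By the uniqueness in \eqref{eq:ext}, the functional $(\lambda_{h_0})_g$ is the pull-back of $\tau_g$. Hence $g$ detects $\lambda_{h_0}$ on $N(a)$. By Lemma~\ref{lem:open}, this $g$ detects $\lambda_h$ on $N(a)$ for all $h$ near $h_0$.

Choose $h$ general, and put $f=hg$. Then $h$ is admissible for $M$ and $g$ is admissible for $M[h]$. So $f$ is admissible for $M$, and $\beta_f=(\beta_h)_g$. Since $g$ detects $\beta_h$ on $N(a)$, there is $w\in H^0(N(a+2d))$ with
\[
0\ne\beta_f\bigl(\kappa(h^{p-1}g^{p-2}w)\bigr)=\beta_f\bigl(\kappa(f^{p-2}\cdot hw)\bigr).
\]
As $hw\in H^0(N(2a+2d))$, the form $f\in R_{a+d}$ detects $\beta$ on $N$. Proposition~\ref{prop:key} is proved.

\section{First part of the proof: quadratic twists}\label{sec:first}

In this section we prove Theorem~\ref{thm:twist}. Put $M=\omega_W^\circ$. For large $e$ we have $H^1(M(e))=0$, so \S\ref{ss:omega}(c) gives
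\[
\nu(\omega_W[\sqrt b])=\nu(M[\sqrt b])+\ell(W).
\]
Thus we only need to show that $M[\sqrt b]$ is ordinary. We use induction on $m=\dim W$. The case of a point is clear, so let $m\ge1$.

\subsection{The corank stabilizes}
Fix general linear forms $h_1,\dots,h_m$. For $1\le j\le m$, the first $j$ of them cut out a smooth scheme $W_j$, and $M_{h_1,\dots,h_j}=\omega_{W_j}$. Let $e$ be large, let $b\in R_{2e}$ be general, and put $M'=M[\sqrt b]$. Then:
\begin{itemize}
\item $M'$ is positive, by Serre's vanishing theorem;
\item $M'$ is mild of dimension $m$, by Bertini's theorem and \S\ref{ss:omega}(b),(c), since $b$ is a unit at the singular points of $W$;
\item $M'$ satisfies $(\mathrm O_1)$, by Lemma~\ref{lem:usc} and the induction hypothesis for the components of the $W_j$.
\end{itemize}

Let $c(e)$ be the least corank of the operator on $H^0(M[\sqrt b])$ for $b\in R_{2e}$. It is attained for general $b$. A general form $f$ of any degree $d\ge1$ is admissible for $M'$. So the operators on $H^0(M')$ and on $H^0(M'[f])=H^0(M[\sqrt{bf^2}])$ have the same corank. This gives $c(e+d)\le c(e)$ for large $e$. Hence $c(e)$ is equal to a constant $c$ for all large $e$.

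\subsection{The stable value is zero}
Suppose that $c>0$. Fix a large $e$ and a general $b\in R_{2e}$, and write $\kappa'$ for the operator of $M'=M[\sqrt b]$. Choose a non-zero $v\in H^0(M')$ with $\kappa'(v)=0$, and a non-zero cokernel functional $\beta$ of $M'$. Let $N\subseteq M'$ be the subsheaf generated by $v$. Since $M'$ is torsion-free of rank one on $W$, we have $\dim\Supp(M'/N)<m$.

For large $d$ we have $H^0(N(2d))=R_{2d}\,v$. So Proposition~\ref{prop:key} provides an admissible $f\in R_d$ and a form $\xi\in R_{2d}$ with
\begin{equation}\label{eq:nonzero}
\beta_f\bigl(\kappa'(f^{p-2}\xi v)\bigr)\ne0 .
\end{equation}
For $t\in k$ put $b_t=b(f^2+t^p\xi)$. The operator on $H^0(M[\sqrt{b_t}])=H^0(M'(d))$ is
\[
\kappa_t=\kappa'\circ(f^2+t^p\xi)^{(p-1)/2}
=\kappa'\circ f^{p-1}+\tfrac{p-1}2\,t\;\kappa'\circ f^{p-3}\xi+O(t^2).
\]
Its corank is at least $c$ for all $t$, and is equal to $c$ for $t=0$.

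If a polynomial matrix $A(t)$ has its largest rank at $t=0$, then $A'(0)$ maps the kernel of $A(0)$ into the image of $A(0)$. We apply this to the matrix of $\kappa_t$. The vector $fv$ lies in the kernel of $\kappa_0$, and $\beta_f$ vanishes on the image of $\kappa_0$. It follows that $\beta_f(\kappa'(f^{p-3}\xi\cdot fv))=0$, contrary to \eqref{eq:nonzero}. Hence $c=0$, and Theorem~\ref{thm:twist} is proved.

\section{Second part of the proof: doubling the degree}\label{sec:second}

In this section we prove Theorem~\ref{thm:main}.

\subsection{Degeneration to a double cover}

\begin{lemma}\label{lem:double}
Let $M$ be a Cartier module, let $h\in R_e$ be a non-zero-divisor on $M$, and let $b\in R_{2e}$. For general $f\in R_{2e}$ we have
\[
\nu(M[f])\le\nu(M[h])+\nu(M_h[\sqrt b]).
\]
\end{lemma}

\begin{proof}
Put $V=H^0(M(2e))$ and $V_1=hH^0(M(e))$, and choose a complement $V_2$ of $V_1$ in $V$. Let $f_t=h^2-t^{2p}b$. Since $(x-y)^{p-1}=\sum_i x^{p-1-i}y^i$, the operator on $H^0(M[f_t])=V$ is
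\[
\sum_{i=0}^{p-1}t^{2i}\kappa_i,\qquad\text{where }\ \kappa_i=\kappa\circ b^ih^{2(p-1-i)} .
\]
Put $r=(p-1)/2$. Counting powers of $h$, we see that $\kappa_i(V)\subseteq V_1$ for $i<r$, and that $\kappa_r(V_1)\subseteq V_1$.

For $t\ne0$, write the operator in a basis consisting of a fixed basis of $V_1$ and of $t^p$ times a fixed basis of $V_2$. The contribution of $\kappa_i$ to the four blocks is then multiplied by the following powers of $t$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|}
\hline
 & \text{from }V_1 & \text{from }V_2\\
\hline
\text{to }V_1 & t^{2i}\quad(i\ge0) & t^{2i+1}\quad(i\ge0)\\
\hline
\text{to }V_2 & t^{2i-p}\quad(i>r) & t^{2i+1-p}\quad(i\ge r)\\
\hline
\end{array}
\]
So the matrix is polynomial in $t$, and it is block diagonal at $t=0$. The first block is $\kappa_0$ on $V_1$, which is isomorphic to $H^0(M[h])$. The second is $\kappa_r$ on $V/V_1$, which is a Cartier subspace of $H^0(M_h[\sqrt b])$. By semicontinuity, the inequality holds for $f=f_t$ with $t$ general, and hence for general $f$.
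\end{proof}

\subsection{The cost of doubling}
Let $X$, $W$ and $s$ be as in Theorem~\ref{thm:main}, and put $\ell=\ell(W)$.

\begin{proposition}\label{prop:double}
For large $e$ we have
\[
\nu_X(2e)\le\nu_X(e)+\frac{\ell}{s!}\bigl((2e)^s-e^s\bigr)+O(e^{s-1}).
\]
\end{proposition}

\begin{proof}
Let $h_1,\dots,h_s$ be the linear forms which cut out $W$, and let $h_{s+1},\dots,h_n$ be general linear forms. Since $X$ is Cohen--Macaulay, they form a regular sequence on $\omega_X$. For $j>s$, the first $j$ of them cut out a smooth scheme. We apply Theorem~\ref{thm:twist} to $W$ and to the components of these smooth schemes. We obtain $e_0$ and $b_0\in R_{2e_0}$ such that $M'=\omega_X[\sqrt{b_0}]$ is positive and
\[
\nu(M'_{h_1,\dots,h_s})=\ell,\qquad\nu(M'_{h_1,\dots,h_j})=0\quad(s<j\le n).
\]
Let $\nu_j$ be the value of $\nu(M'_{h_1,\dots,h_j})$ when all $j$ linear forms are general. By Lemma~\ref{lem:usc} we have $\nu_s\le\ell$ and $\nu_j=0$ for $j>s$. The form $b_0$ stays fixed from now on.

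Let $e>e_0$. Let $g$ and $h$ be products of $e-e_0$ and of $e$ general linear forms, and put $b=b_0g^2\in R_{2e}$. Then $(\omega_X)_h[\sqrt b]=M'[g]_h$. By \eqref{eq:ses} and Lemma~\ref{lem:O}(1),
\[
\nu(M'[g]_h)=\nu(M'[gh])-\nu(M'[g])
=\sum_{j=0}^s\left[\binom{2e-e_0}{j}-\binom{e-e_0}{j}\right]\nu_j .
\]
This is at most $\frac{\ell}{s!}((2e)^s-e^s)+O(e^{s-1})$. By Lemma~\ref{lem:usc}, applied to the positive module $M'[g]$, the same bound holds for general $h\in R_e$. For such $h$ we have $\nu(\omega_X[h])=\nu_X(e)$. Now apply Lemma~\ref{lem:double} to $M=\omega_X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We use induction on $n$. If $n=1$, then $s=0$ and a general hypersurface section is a reduced finite scheme. Its defect is zero, so $\nu_X(d)=O(1)$ by \eqref{eq:delta}.

Let $n\ge2$. We choose a hyperplane section $X_1=\{h=0\}$ of $X$ as follows. If $s=0$, let $h$ be general. Then $X_1$ is a smooth variety. If $s\ge1$, let $h$ be one of the forms which cut out $W$. Then $X_1$ is Cohen--Macaulay, each of its components contains $W$, and it is smooth at the generic point of $W$. So $X_1$ is a variety, and $W$ has codimension $s-1$ in it. In both cases the induction hypothesis gives
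\[
\nu_{X_1}(d)=O\bigl(d^{s-1}+(\log d)^{n-2}\bigr).
\]
For $f\in R_d$ we have an exact sequence of Cartier spaces
\[
0\to H^0(\omega_X[f])\to H^0(\omega_X[fh])\to H^0(\omega_{X_1}[f]).
\]
Taking $f$ general, we obtain
\begin{equation}\label{eq:step}
\nu_X(d+1)\le\nu_X(d)+\nu_{X_1}(d).
\end{equation}

Given $d$, put $d_i=\lfloor d/2^i\rfloor$. Then $d_i$ is $2d_{i+1}$ or $2d_{i+1}+1$. As long as $d_{i+1}$ exceeds a fixed constant, Proposition~\ref{prop:double} and \eqref{eq:step} give
\[
\nu_X(d_i)\le\nu_X(d_{i+1})+\frac{\ell}{s!}\bigl(d_i^s-d_{i+1}^s\bigr)+O\bigl(d_i^{s-1}+(\log d)^{n-2}\bigr).
\]
We add these $O(\log d)$ inequalities. The main terms telescope. The sum of the $d_i^{s-1}$ is $O(d^{s-1})$ if $s\ge2$, and $O(\log d)$ if $s\le1$. This proves Theorem~\ref{thm:main}.

\section{Lower bounds}\label{sec:lower}

\subsection{The contribution of the singularities}

\begin{lemma}\label{lem:lower}
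For every Cohen--Macaulay variety $X\subseteq\BP$ of positive dimension,
\[
\delta(X,d)\ge\chi(\CQ_X(d))-O(1).
\]
\end{lemma}

\begin{proof}
For large $d$ and every $f\in R_d$, the map $H^0(\omega_X[f])\to H^0(\CQ_X[f])$ is surjective. Its target is nilpotent by \S\ref{ss:omega}(c), and has dimension $\chi(\CQ_X(d))$. Now use \eqref{eq:delta}.
\end{proof}

\subsection{Cones}

\begin{corollary}\label{cor:cone}
Let $m\ge2$, $s\ge1$ and $n=m+s$. Let $G(x_0,\dots,x_m)$ define a smooth hypersurface in $\BP^m$. Let $X\subset\BP^{n+1}$ and $W\subset\BP^{m+1}$ be the cones defined by $G$. Then
\[
\delta(X,d)=\ell(W)\,\frac{d^s}{s!}+O\bigl(d^{s-1}+(\log d)^{n-1}\bigr).
\]
If $\deg G>m+1$, then $\ell(W)>0$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}. The variety $X$ is smooth away from its vertex $\BP^s$. Along the vertex it is locally the product of $\BA^s$ with the affine cone $C$ defined by $G$. The Cartier operator of the product is the tensor product of those of the factors, and that of $\BA^s$ is surjective. So locally $\CQ_X=\CQ_C\boxtimes\omega_{\BA^s}$. Hence $\chi(\CQ_X(d))=\ell(W)d^s/s!+O(d^{s-1})$, and Lemma~\ref{lem:lower} gives the lower bound.

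If $\deg G>m+1$, then $G^{p-1}\in(x_0^p,\dots,x_m^p)$ for degree reasons. So $\kappa$ is not surjective on $\omega_C$ at the origin, and $\ell(W)>0$.
\end{proof}

\subsection{Gorenstein varieties}
We use two known results. A Gorenstein local ring is $F$-pure if and only if it is $F$-injective \cite{Fe}. A general hyperplane section of a normal $F$-pure quasi-projective variety over an algebraically closed field is $F$-pure \cite{SZ}.

\begin{theorem}\label{thm:gor}
Let $X\subseteq\BP$ be a normal Gorenstein variety of dimension $n$, with singular locus of dimension $s\ge1$. The following conditions are equivalent:
\begin{enumerate}
\item The locus where $X$ is not $F$-pure has dimension $s$.
\item For large $d$, the quotient $\delta(X,d)/d^s$ lies between two positive constants.
\item The quotient $\delta(X,d)/d^s$ does not tend to $0$.
\end{enumerate}
If they fail, then $\delta(X,d)=O(d^{s-1}+(\log d)^{n-1})$.
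\end{theorem}

\begin{proof}
If (1) holds, then $\Supp\CQ_X$ has dimension $s$. So (2) follows from Lemma~\ref{lem:lower} and Theorem~\ref{thmA}. Clearly (2) implies (3).

Suppose that (1) fails. Then a general linear section $W$ of codimension $s$ lies in the $F$-pure locus of $X$. General hyperplane sections of a normal variety are normal, so we may apply \cite{SZ} $s$ times. We find that $W$ is $F$-pure, and hence $\ell(W)=0$. Theorem~\ref{thmA} now gives the last assertion. In particular (3) fails.
\end{proof}

\end{document}
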